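# A short proof of strong solvability for forward–backward SDEs with measurable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo, Menoukeu-Pamen and Tangpi proved that a coupled forward–backward SDE with additive noise has a strong solution when its coefficients are only measurable in the forward variable. We give a short proof consisting of one a priori estimate and one application of Schauder's fixed point theorem. The estimate follows from Itô's formula and the Gaussian Poincaré inequality, with no regularity theory for parabolic systems and no Malliavin calculus. The same estimate shows that the theorem's two alternative extra hypotheses are unnecessary. We also correct the wording of its continuity hypothesis.

## 1. Introduction

Let $W$ be a $d$-dimensional Brownian motion with its completed filtration. We seek adapted processes $(X,Y,Z)$, with values in $\mathbb R^d\times\mathbb R^l\times\mathbb R^{l\times d}$, such that

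$$
\begin{aligned}
X_t&=x_0+\int_0^t b(s,X_s,Y_s,Z_s)\,ds+\sigma W_t,\\
Y_t&=h(X_T)+\int_t^T g(s,X_s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dW_s .
\end{aligned}\tag{1}
$$

Here $\mathcal S^2$ denotes the continuous adapted processes with $E\sup_t|X_t|^2<\infty$, and $\mathcal H^2$ the predictable processes with $E\int_0^T|Z_t|^2dt<\infty$. Vectors and matrices carry the Euclidean norm. The standing assumption is:

**(H)** The matrix $\sigma$ is invertible, $b,g,h$ are Borel, and for some $K\ge1$,
$$|b|,\ |g|\le K(1+|y|+|z|),\qquad |h|\le K.$$

As in [LMT], consider two cases. We attach a weight $\omega$ to each.

**(B1)** $|b|+|g|\le K'(1+|y|)$ for some $K'$. Put $\omega(t)=\sqrt{T-t}$.

**(B2)** $h$ is $K$-Lipschitz. Put $\omega(t)=1$.

**Theorem 1.** *Assume (H) and either (B1) or (B2), and let $b,g$ be continuous in $(y,z)$ for each $(t,x)$. Then (1) has a solution in $\mathcal S^2\times\mathcal S^2\times\mathcal H^2$ of the form*
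$$Y_t=v(t,X_t),\qquad Z_t=\nabla v(t,X_t)\,\sigma\qquad(t<T),$$
*where $v$ is bounded, Borel, and $C^1$ in $x$ for $t<T$.*

*Moreover, there is $R=R(K,T,d,\sigma)$ such that continuity is needed only for the restrictions of $b(t,x,\cdot,\cdot)$ and $g(t,x,\cdot,\cdot)$ to*
$$D_t=\{(y,z):\ |y|\le R,\ \omega(t)|z|\le R\}.$$

This is the main theorem of [LMT], in all dimensions and in both cases. Their uniform continuity of $g$ is weakened to continuity, and their function $w$ is identified as $\nabla v$.

One hypothesis needs comment. In the arXiv version of [LMT], the introduction assumes that $b$ is continuous in $(y,z)$. The displayed condition (A1) asks for this only on $\{|y|,|z|\le k_3e^{Tk_2}\}$, where $k_2$ is the growth constant of $g$ and $k_3$ bounds $h$. Step 4a of their proof uses continuity up to the a priori bound on $Z$, as we do. With the printed radius the statement is false, as Section 6 shows. The last part of Theorem 1 is the corrected local form.

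### Previous proofs

The proof in [LMT] mollifies the coefficients and solves the smooth problems using [D1, LSU]. It imports Hölder and gradient estimates for parabolic systems from [D2, MZ]. It obtains compactness of the forward processes from Malliavin calculus [DMN], and then identifies the limits in both equations. It also quotes strong well-posedness of SDEs with bounded measurable drift, which is Theorem V below.

The simplest later proof I know is by Nam and Xu [NX]. They decouple the system by Girsanov's theorem and then apply existence theorems for Markovian BSDEs, such as [HLP], together with strong well-posedness of the forward SDE. They allow nonconstant $\sigma$. However, each of their sets of hypotheses bounds the drift uniformly in $z$. Their theorem therefore covers (B1), but not (B2) when $b$ grows in $z$.

That remaining case is the harder one, because the associated parabolic system is quadratic in the gradient. The known estimates for such systems rest on hole-filling [BF, XZ] or on Krylov–Safonov estimates and BMO martingales [J].

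### What is new

The proof of Theorem 1 occupies Sections 2–4 and treats both cases together. It quotes no existence theorem for BSDEs or nonlinear PDEs, uses no PDE estimate beyond differentiating the heat kernel, and constructs no approximating sequence of FBSDEs.

The main simplification is the proof of the gradient bound, Lemma 4. Measured along a Brownian path, the energy $\psi$ of the solution satisfies
$$\psi(\theta)\le C\theta\,\psi'(\theta).$$
This differential inequality replaces the regularity theory. I have not found this argument in the literature. It uses the constancy of $\sigma$, which [LMT] also assumes.

A short additional argument gives a stronger result, which is not covered by the existence theorems of [LMT, NX, XZ, J].

**Theorem 2.** *Assume (H), and let $b,g$ be continuous in $(y,z)$. Then (1) has a solution of the form stated in Theorem 1. Neither (B1) nor (B2) is needed.*

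Several ideas are borrowed. Decoupling by a function $v$ is the four step scheme [MPY], and its combination with Girsanov's theorem and Theorem V appears in [NX]. Exponential test functions are standard for quadratic systems [BF, XZ]. Deriving power decay from an energy inequality and a Poincaré inequality goes back to Morrey and to Widman [W]. Gaussian-weighted energies are familiar from Struwe's monotonicity formula [S].

### Results used

Besides textbook analysis and stochastic calculus [KS], we use two results.

**Schauder–Tychonoff theorem.** *A continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point.*

**Theorem V** (Zvonkin [Z], Veretennikov [V]). *If $\beta$ is bounded and Borel, then $dX_t=\beta(t,X_t)\,dt+dW_t$, $X_0=x_0$, has a pathwise unique strong solution.*

Both earlier proofs quote such a theorem. It cannot be avoided, since its existence part is the case $g=h=0$ of Theorem 1. For completeness the Appendix proves it with the tools of Section 2.

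### Normalization

Replace $X$ by $\sigma^{-1}X$, and replace $b,g,h$ by $\sigma^{-1}b(t,\sigma x,y,z)$, $g(t,\sigma x,y,z)$, $h(\sigma x)$. This changes only the constants $K,K'$. If $u$ is the function obtained for the new system, then $v(t,x)=u(t,\sigma^{-1}x)$ works for the old one. So **from now on $\sigma=I$.**

## 2. The heat equation

Let $Q=[0,T)\times\mathbb R^d$ and $P_r\varphi(x)=E\varphi(x+W_r)$. For bounded Borel $\varphi$ we have $\nabla P_r\varphi(x)=r^{-1}E[\varphi(x+W_r)W_r^{\top}]$. Bessel's inequality then gives
$$|\nabla P_r\varphi|\le r^{-1/2}\|\varphi\|_\infty. \tag{2}$$

Let $h$ be bounded and Borel, and let $f$ be Borel on $Q$ with $\|f\|_*:=\sup_Q\sqrt{T-t}\,|f|<\infty$. Define $u=U(h,f)$ by
$$u(t,\cdot)=P_{T-t}h+\int_t^TP_{s-t}f(s,\cdot)\,ds,\qquad 0\le t\le T.$$
This function is bounded, and on $Q$ it is continuous and $C^1$ in $x$. By (2) and the identity $\int_t^T(s-t)^{-1/2}(T-s)^{-1/2}ds=\pi$,
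$$|\nabla u(t,\cdot)|\le|\nabla P_{T-t}h|+\pi\|f\|_*. \tag{3}$$
The semigroup property gives, for $0<s<T-t$,
$$\nabla u(t,\cdot)=P_s\nabla u(t+s,\cdot)+\int_0^s\nabla P_rf(t+r,\cdot)\,dr. \tag{4}$$

At a fixed point of $Q$, the values of $u$ and $\nabla u$ are integrals of the bounded functions $h$ and $\sqrt{T-t}\,f$ against integrable kernels. This has the following consequence.

**(W)** *If $h_n\to h$ and $\sqrt{T-t}\,f_n\to\sqrt{T-t}\,f$ weak-star in $L^\infty$, then $U(h_n,f_n)\to u$ and $\nabla U(h_n,f_n)\to\nabla u$ at every point of $Q$.*

Note that bounded a.e. convergence implies weak-star convergence.

**Lemma 3 (Itô's formula).** *Let $u=U(h,f)$. Let $dX_s=\beta_s\,ds+dW_s$ on $[t,T]$, on any filtered probability space, with $\beta$ bounded and progressive. Put $Y_s=u(s,X_s)$ and $Z_s=\nabla u(s,X_s)$. Then $\int_t^T|Z_s|^2ds<\infty$ a.s., and on the closed interval $[t,T]$,*
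$$dY_s=\big(Z_s\beta_s-f(s,X_s)\big)\,ds+Z_s\,dW_s .$$

*Proof.* The formula reads $dY=-f\,ds+Z\,dX$, which is unaffected by an equivalent change of measure. By Girsanov's theorem we may assume $\beta=0$.

For smooth compactly supported $h,f$ we have $\partial_tu+\frac12\Delta u=-f$, and the claim is the usual Itô formula. In general, choose such $h_n\to h$ and $f_n\to f$ a.e., with $\|h_n\|_\infty+\|f_n\|_*$ bounded. Since $X_r$ has a density for $r>t$, (W), (3) and dominated convergence give the formula on $[t,s]$ for every $s<T$.

As $s\uparrow T$, martingale convergence gives
$$Y_s=E[h(X_T)\mid\mathcal F_s]+O(\sqrt{T-s})\longrightarrow h(X_T)=Y_T\quad\text{a.s.}$$
The martingale $\int_t^sZ\,dW=Y_s-Y_t+\int_t^sf\,dr$ is bounded. Hence $E\int_t^T|Z|^2ds<\infty$, and the formula extends to $s=T$. ∎

We also need the Gaussian Poincaré inequality. For bounded $C^1$ functions $\varphi$ with bounded gradient,
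$$E|\varphi(x+W_\theta)-P_\theta\varphi(x)|^2\le\theta\,E|\nabla\varphi(x+W_\theta)|^2. \tag{5}$$
Indeed, by Lemma 3 with horizon $\theta$ and $f=0$, the left side equals $\int_0^\theta E|P_{\theta-s}\nabla\varphi(x+W_s)|^2ds$. Jensen's inequality then gives (5).

## 3. The a priori estimate

**Lemma 4.** *Let $|h|\le K$. Take $\omega(t)=\sqrt{T-t}$, or take $\omega=1$ if $h$ is $K$-Lipschitz. Suppose that $u=U(h,f)$ with*
$$f=\gamma+(\nabla u)\beta,\qquad |\beta|,\ |\gamma|\le K(1+|u|+|\nabla u|)\quad\text{on }Q,$$
*where $\beta,\gamma$ are Borel and $\beta$ is bounded. Then*
$$|u|\le R_0,\qquad\omega\,|\nabla u|\le R_0\qquad\text{on }Q,$$
*with $R_0$ depending only on $K,T,d$.*

*Proof.* All constants below depend only on $K,T,d$. In particular they do not depend on $\|\beta\|_\infty$ or $\|f\|_*$. Fix $(t,x)\in Q$ and put $\tau=T-t$.

**Step 1: the bound on $u$.** By Girsanov's theorem, $dX=\beta(s,X)\,ds+dW$, $X_t=x$, has a weak solution. Along it, Lemma 3 gives $dY=-\gamma\,ds+Z\,dW$. The drift of $|Y|^2$ is
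$$|Z|^2-2Y\cdot\gamma\ \ge\ |Z|^2-2K|Y|(1+|Y|+|Z|)\ \ge\ -4K^2(1+|Y|^2).$$
So the bounded process $e^{4K^2s}(1+|Y_s|^2)$ is a submartingale, and
$$1+|u(t,x)|^2\le M^2:=(1+K^2)e^{4K^2T}.$$
This holds at every point of $Q$. With $\kappa=3K^2M^2$ it follows that
$$|\beta|^2,\ |\gamma|^2\le\kappa(1+|\nabla u|^2),\qquad|f|\le\sqrt\kappa\,(1+|\nabla u|)^2. \tag{6}$$

**Step 2: an energy inequality.** From now on evaluate all functions at $(t+s,x+W_s)$. Write
$$Y_s=u(t+s,x+W_s),\qquad Z_s=\nabla u(t+s,x+W_s),\qquad\psi(\theta)=\int_0^\theta\big(1+E|Z_s|^2\big)\,ds.$$
Lemma 3, with zero drift, gives $dY=-(\gamma+Z\beta)\,ds+Z\,dW$ on $[0,\tau]$. Its proof also shows $\psi(\tau)<\infty$.

For $a\in\mathbb R^l$ with $|a|\le M$, put $\eta=Y-a$, $\xi=Z^\top\eta$ and $\Phi=\exp(2\kappa|\eta|^2)$. By Itô's formula the drift of $\Phi$ is
$$2\kappa\Phi\,\big(|Z|^2+4\kappa|\xi|^2-2\xi\cdot\beta-2\eta\cdot\gamma\big).$$
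Young's inequality and (6) give
$$2\xi\cdot\beta+2\eta\cdot\gamma\le4\kappa|\xi|^2+4\kappa|\eta|^2+\tfrac12(1+|Z|^2).$$
Since $|\eta|\le2M$, the drift of $\Phi$ is at least $|Z|^2-C$. For the same reason $|\eta|^2\le\Phi-1\le C|\eta|^2$. Integrating over $[0,\theta]$ and taking expectations, we obtain
$$|u(t,x)-a|^2+\psi(\theta)\le C_1\big(E|Y_\theta-a|^2+\theta\big),\qquad0<\theta\le\tau, \tag{7}$$
with a constant $C_1\ge1$.

**Step 3: decay of the energy.** Take $a=EY_\theta$ in (7) and apply (5) to $\varphi=u(t+\theta,\cdot)$. For a.e. $\theta<\tau$,
$$\psi(\theta)\le C_1\theta\,\big(E|Z_\theta|^2+1\big)=C_1\theta\,\psi'(\theta).$$
As $\psi$ is absolutely continuous, $\theta^{-\alpha}\psi(\theta)$ is nondecreasing on $(0,\tau]$, where $\alpha=1/C_1$.

Next take $\theta=\tau$ and $a=h(x)$ in (7). The quantity $E|h(x+W_\tau)-h(x)|^2$ is at most $4K^2$, and it is at most $K^2d\,\tau$ if $h$ is $K$-Lipschitz. For either weight this gives $\psi(\tau)\le C\tau/\omega(t)^2$. Therefore, for $0<\varepsilon\le\frac12$,
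$$\frac{\psi(\varepsilon^2\tau)}{\varepsilon^2\tau}\le\varepsilon^{2\alpha-2}\,\frac{\psi(\tau)}\tau\le\frac{C\varepsilon^{2\alpha-2}}{\omega(t)^2}.$$
The left side is the average of $1+E|Z_s|^2$ over $(0,\varepsilon^2\tau)$. Hence some $s\in(0,\varepsilon^2\tau)$ satisfies
$$\omega(t)\,(1+E|Z_s|)\le C\varepsilon^{\alpha-1}. \tag{8}$$

**Step 4: the bound on $\nabla u$.** Let $L=\sup_Q\omega\,(1+|\nabla u|)$, which is finite by (3). On $[t,t+s]$ we have $\omega\ge\omega(t)/2$, so (6) gives $|f|\le CL^2/\omega(t)^2$ there. By (4) and (2),
$$|\nabla u(t,x)|\le E|Z_s|+C\sqrt s\,L^2/\omega(t)^2.$$
Now use (8) and $\sqrt s\le\varepsilon\sqrt\tau\le C\varepsilon\,\omega(t)$, and take the supremum over $(t,x)$. For some $C_2\ge1$,
$$L\le C_2\big(\varepsilon^{\alpha-1}+\varepsilon L^2\big)\qquad\text{for all }\varepsilon\in(0,\tfrac12].$$
If $L\ge1$, choose $\varepsilon=1/(2C_2L)$. Then $L/2\le C_2(2C_2L)^{1-\alpha}$, that is, $L^\alpha\le(2C_2)^{2-\alpha}$. ∎

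## 4. Proof of Theorem 1

**Cutoff.** Put $R=2R_0$ and $\zeta(r)=\min\{1,(2-r)^+\}$. Define
$$\chi(t,y,z)=\zeta\big(|y|/R_0\big)\,\zeta\big(\omega(t)|z|/R_0\big),\qquad F=\chi\,(g+zb).$$
The function $\chi(t,\cdot,\cdot)$ vanishes outside the interior of $D_t$, so $F$ is continuous in $(y,z)$. The functions $\chi b$ and $\chi g$ are bounded, by $K'(1+R)$ under (B1) and by $K(1+2R)$ under (B2). Since $|z|\le R/\omega(t)$ on $D_t$, there is $N$ with $|F|\le N/\sqrt{T-t}$.

**Fixed point.** Let $\mathcal K$ be the set of a.e. classes of functions $f:Q\to\mathbb R^l$ with $\sqrt{T-t}\,|f|\le N$. Through $f\mapsto\sqrt{T-t}\,f$, identify it with a closed ball of $L^\infty(Q;\mathbb R^l)$ in the weak-star topology. Then $\mathcal K$ is convex, compact and metrizable. Define $\Gamma:\mathcal K\to\mathcal K$ by
$$(\Gamma f)(t,x)=F\big(t,x,u(t,x),\nabla u(t,x)\big),\qquad u=U(h,f).$$
If $f_n\to f$ in $\mathcal K$, then $\Gamma f_n\to\Gamma f$ pointwise by (W), and hence in $\mathcal K$. By the Schauder–Tychonoff theorem, $\Gamma$ has a fixed point $f$. Changing $f$ on a null set does not change $u$, so we may assume $f=F(\cdot,u,\nabla u)$ everywhere on $Q$.

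**Removing the cutoff.** Lemma 4 applies with $\beta=(\chi b)(\cdot,u,\nabla u)$ and $\gamma=(\chi g)(\cdot,u,\nabla u)$. It shows that $\chi(t,u,\nabla u)=1$ on $Q$. Thus
$$\beta=b(\cdot,u,\nabla u),\qquad\gamma=g(\cdot,u,\nabla u),\qquad f=\gamma+(\nabla u)\beta, \tag{9}$$
and $\beta,\gamma$ are bounded.

**The solution.** By Theorem V, the equation $dX=\beta(t,X)\,dt+dW$, $X_0=x_0$, has a strong solution. Put $Y_t=u(t,X_t)$ and $Z_t=\nabla u(t,X_t)$, with $Z_T=0$. Lemma 3 gives
$$dY_t=-\gamma(t,X_t)\,dt+Z_t\,dW_t,\qquad Y_T=h(X_T).$$
By (9), the triple $(X,Y,Z)$ solves (1). The processes $X-W$, $Y$ and $\int Z\,dW=Y-Y_0+\int\gamma\,dt$ are continuous and bounded. Hence $(X,Y,Z)\in\mathcal S^2\times\mathcal S^2\times\mathcal H^2$. ∎

The next two sections are complements and are not needed for Theorem 1.

## 5. Removing (B1) and (B2): proof of Theorem 2

**The function $u$.** Multiply $b$ and $g$ by $\min\{1,n/(1+|z|)\}$. The new coefficients satisfy (B1), and they satisfy (H) with the same $K$. Section 4 gives $u_n=U(h,f_n)$ satisfying (9) for these coefficients. By Lemma 4 and (6), uniformly in $n$,
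$$|u_n|\le R_0,\qquad|\nabla u_n|\le R_0/\sqrt{T-t},\qquad|f_n|\le C/(T-t).$$

Write $U_S$ for the operator $U$ with horizon $S<T$. On $[0,S]$ we have $u_n=U_S(u_n(S,\cdot),f_n)$, with uniformly bounded data. Choose a subsequence along which these data converge weak-star for each $S$ in a sequence increasing to $T$. By (W), there is a function $u$, $C^1$ in $x$, with $u_n\to u$ and $\nabla u_n\to\nabla u$ pointwise on $Q$.

Define $\beta,\gamma,f$ by (9). Then $f_n\to f$ pointwise, so (W) gives $u=U_S(u(S,\cdot),f)$ on $[0,S]$ for every $S<T$. Also $|\beta|,|\gamma|\le C/\sqrt{T-t}$.

**The processes.** Theorem V, applied on each $[0,S]$, gives a strong solution $X$ on $[0,T)$ with drift $\beta$ and $X_0=x_0$. Since $(T-t)^{-1/2}$ is integrable, $X$ extends continuously to $T$ and lies in $\mathcal S^2$.

Put $Y_t=u(t,X_t)$ and $Z_t=\nabla u(t,X_t)$ for $t<T$. Lemma 3 gives $dY=-\gamma\,dt+Z\,dW$ on $[0,T)$. Again $\int Z\,dW$ is bounded, so $Z\in\mathcal H^2$ and $Y_T:=\lim_{t\uparrow T}Y_t$ exists a.s. It remains to show that $Y_T=h(X_T)$.

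**The terminal value.** Apply (7) to $u_n$ with $\theta=T-t$ and $a=h(x)$, and let $n\to\infty$:
$$|u(t,x)-h(x)|^2\le C_1\big(E|h(x+W_{T-t})-h(x)|^2+T-t\big).$$
So for a Brownian motion $B$ started at $x_0$, as $t\uparrow T$,
$$E|u(t,B_t)-h(B_T)|^2\le C\big(E|h(B_T)-h(B_t)|^2+T-t\big)\longrightarrow0. \tag{10}$$
The right side clearly tends to $0$ for bounded continuous $h$. The general case follows by approximating $h$ in $L^2$ of the law of $B_T$, because for $t\ge T/2$ the density of $B_t$ is at most $2^{d/2}$ times that of $B_T$.

Let $X^m$ be obtained from $X$ by switching off the drift once $\int_0^t|\beta(s,X_s)|^2ds$ reaches $m$. By Novikov's criterion and Girsanov's theorem, $X^m$ is a Brownian motion under an equivalent measure. Hence (10) gives $u(t,X^m_t)\to h(X^m_T)$ in probability.

Since $Z\in\mathcal H^2$ and $Y$ is bounded, $\int_0^T|\beta(s,X_s)|^2ds<\infty$ a.s. Thus $P(X^m=X)\to1$ as $m\to\infty$, and $Y_T=h(X_T)$. ∎

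## 6. Why the printed continuity condition must be corrected

Take $d=l=1$ and $\sigma=1$. Let $h$ and $g=g(t,x)$ be bounded and Borel, and put $u=U(h,g)$. Suppose that $\rho\ge0$ and that $\{|u_x|>\rho\}\subset Q$ has positive Lebesgue measure. With the convention $\operatorname{sgn}0=1$, define for $t<T$
$$b(t,x,y,z)=-\operatorname{sgn}\big(u_x(t,x)\big)\operatorname{sgn}\big(y-u(t,x)\big)\,\mathbf 1_{\{|z|>\rho\}},$$
and set $b=0$ at $t=T$. Then $|b|\le1$. The restriction of $b$ to $\{|z|\le\rho\}$ is zero, hence continuous.

*For these coefficients, (1) has no solution in $\mathcal S^2\times\mathcal S^2\times\mathcal H^2$.*

Suppose it had one, and put $V_t=Y_t-u(t,X_t)$. By Lemma 3,
$$dV_t=|u_x(t,X_t)|\operatorname{sgn}(V_t)\,\mathbf 1_{\{|Z_t|>\rho\}}\,dt+\big(Z_t-u_x(t,X_t)\big)\,dW_t,\qquad V_T=0.$$
So $V^2$ has nonnegative drift and an integrable supremum. It is therefore a nonnegative submartingale ending at $0$, and $V\equiv0$.

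Both terms of $dV$ must then vanish. This forces $Z_t=u_x(t,X_t)$ and $|u_x(t,X_t)|\le\rho$, $dt\otimes dP$-a.e. But by Girsanov's theorem the law of $X_t$ is equivalent to Lebesgue measure for $t>0$, which is a contradiction.

Two choices of data are relevant.

* Take $h=0$ and $g=\sin x$, so that $u=2(1-e^{-(T-t)/2})\sin x$. Take $k_2=1$, a small $k_3>0$, and $\rho=k_3e^T$. The printed conditions (A1)–(A4) of [LMT] hold, as do both (B1) and (B2), yet there is no solution.
* Take $h=\mathbf 1_{[0,\infty)}$ and $g=0$. Then $u_x$ is the heat kernel, which is unbounded on $Q$, so every $\rho$ works. Under (B1), continuity on a ball of fixed radius therefore never suffices in general, and $D_t$ must grow as $t\uparrow T$.

## Appendix. Proof of Theorem V

We follow the method of Zvonkin and Veretennikov, with Khasminskii's moment bound. Only an $L^2$ estimate of second derivatives is needed. Constants here depend on $\|\beta\|_\infty,T,d$.

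Weak existence follows from Girsanov's theorem. By the Yamada–Watanabe theorem [KS, §5.3], it suffices to show that two solutions $X,X'$ with the same $W$ and the same initial value coincide. We allow a random initial value. By subdividing the interval, we may then assume $6\sqrt T\|\beta\|_\infty\le1$.

**Removing the drift.** By (2), $|\nabla U(0,f)|\le2\sqrt T\|f\|_\infty$. So $f\mapsto\beta+(\nabla U(0,f))\beta$ is a contraction of ratio at most $1/3$ on the bounded Borel functions $Q\to\mathbb R^d$. Its fixed point satisfies $\|f\|_\infty\le\frac32\|\beta\|_\infty$, and $u=U(0,f)$ satisfies $|\nabla u|\le\frac12$.

Put $V_t=X_t-X'_t+u(t,X_t)-u(t,X'_t)$. Then $|V|\ge\frac12|X-X'|$, and Lemma 3 gives
$$dV_t=\big(\nabla u(t,X_t)-\nabla u(t,X'_t)\big)\,dW_t,\qquad V_0=0.$$
With the convention $0/0=0$, let
$$A_t=\int_0^t\frac{|\nabla u(s,X_s)-\nabla u(s,X'_s)|^2}{|X_s-X'_s|^2}\,ds.$$
If $A_T<\infty$ a.s., then $e^{-4A}|V|^2$ is a nonnegative local supermartingale starting at $0$. In that case $V\equiv0$ and $X=X'$.

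**Finiteness of $A_T$.** Choose smooth compactly supported $f_n\to f$ a.e. with $\|f_n\|_\infty\le\|f\|_\infty$. Put $u_n=U(0,f_n)$ and $G_n=|\nabla^2u_n|^2$, and note that $|\nabla u_n|\le\frac12$.

Let $B$ be a Brownian motion with $B_t=x$, and put $J=E\int_t^TG_n(s,B_s)\,ds$, which is finite. Apply Itô's formula to $|\nabla u_n(s,B_s)|^2$, which vanishes at $s=T$. Integrating by parts against the Gaussian density then gives
$$
\begin{aligned}
J&\le2E\int_t^T\langle\nabla u_n,\nabla f_n\rangle\,ds\\
&=2E\int_t^Tf_n\cdot\Big(\nabla u_n\,\frac{B_s-x}{s-t}-\Delta u_n\Big)\,ds\ \le\ C+C\sqrt J .
\end{aligned}
$$
Thus $J\le C_3$, uniformly in $n,t,x$. By the Markov property, a Brownian motion $B$ on $[0,T]$ with any initial law satisfies
$$E\Big(\int_0^TG_n(s,B_s)\,ds\Big)^2=2E\int_0^TG_n(s,B_s)\int_s^TG_n(r,B_r)\,dr\,ds\le2C_3^2.$$

For $\lambda\in[0,1]$, the process $X^\lambda=\lambda X+(1-\lambda)X'$ is a Brownian motion plus a drift bounded by $\|\beta\|_\infty$. Girsanov's theorem and the Cauchy–Schwarz inequality give $E\int_0^TG_n(s,X^\lambda_s)\,ds\le C$, uniformly in $n$ and $\lambda$.

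Finally, $\nabla u_n\to\nabla u$ pointwise by (W). Integrating $\nabla^2u_n$ along the segment from $X'_s$ to $X_s$ and using Fatou's lemma, we get
$$EA_T\le\liminf_n\int_0^1E\int_0^TG_n(s,X_s^\lambda)\,ds\,d\lambda\le C.\qquad∎$$
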